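\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Scr}{\mathsf{Scr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\sm}{\setminus}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\exend}{\hfill$\blacktriangleleft$}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Non-partitionable Cohen--Macaulay posets and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

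\begin{abstract}
Garsia conjectured in 1980 that the order complex of every Cohen--Macaulay poset is partitionable. We give a counterexample with $27$ elements, and we show that the conjecture fails even for lattices, in every dimension at least three. The obstruction comes from the interval minors of a maximal chain. Those with vanishing Euler characteristic determine a Scrope complex, which limits the faces that a partitioning can assign to the chain. As a consequence, Stanley's depth conjecture fails for the quotient by an edge ideal. All proofs can be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background: Partitionability and Cohen--Macaulay posets}
A pure simplicial complex $\Delta$ is \emph{partitionable} if its faces can be divided into Boolean intervals, one ending at each facet:
\begin{equation}\label{partition}
\Delta=\bigsqcup_{F\text{ facet}}[R(F),F].
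\end{equation}
The $h$-vector of $\Delta$ then counts facets by the size of $R(F)$. Shellable complexes are partitionable. Cohen--Macaulay complexes have nonnegative $h$-vectors for algebraic reasons, and Stanley \cite{Stanley79} conjectured that they are partitionable too. Garsia \cite[Remark~5.2]{Garsia} made the conjecture for order complexes of Cohen--Macaulay posets. There it would give a combinatorial interpretation of every rank-selected M\"obius invariant. See \cite{BGS} for an introduction to these posets.

Duval, Goeckner, Klivans and Martin \cite{DGKM} disproved Stanley's conjecture by gluing copies of a three-dimensional complex along a subcomplex. Their example is not balanced, so it is not an order complex. Juhnke-Kubitzke and Venturello \cite{JV} adapted the construction to balanced complexes. More recently, Woodroofe \cite{Woodroofe} proved that partitionability is NP-complete, and the preprint \cite{Balls} treats the conjecture for balls and for two-dimensional complexes. To our knowledge, Garsia's conjecture has remained open. Order complexes are more rigid than balanced complexes: they are flag, and identifying elements of two posets usually creates further chains by transitivity.

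\subsection{Interval minors}
Our terminology is taken from the work of Castillo, Martin and Samper \cite{CMS} on ordered simplicial complexes. They restrict and contract only along initial segments of a linear order. A complex then breaks into \emph{interval minors}, which are reassembled by join. The Euler characteristics that arise are governed by \emph{Scrope complexes}, which are generated by complements of intervals.

Similar bookkeeping applies to a maximal chain $F$ of a graded poset, ordered by rank. The link of a face of $F$ is a join of interval minors. Hence the faces whose links have reduced Euler characteristic zero generate a Scrope complex $\Scr(F)$. The join decomposition is classical for posets, and complexes generated by complements of intervals also occur in the lexicographic Morse theory of Babson and Hersh \cite{BH}. We use these complexes to constrain an arbitrary partitioning.

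\begin{theorem}(Proposition~\ref{scrope} + Theorem~\ref{obstruction})
In any partitioning of the order complex of a graded poset, $F\sm R(F)\notin\Scr(F)$ for every maximal chain $F$. Consequently, a poset of height four is not partitionable if it contains the product of a three-element chain with the face poset of a graph having more edges than vertices, and three specified families of its intervals are trees.
\end{theorem}

\subsection{Counterexamples}
The product just mentioned is not Cohen--Macaulay, because the cycles of the graph survive in its homology. The main task is to fill these cycles without creating a cycle in any of the specified trees. We do this in two ways.

\begin{theorem}(Theorem~\ref{small})
There is a poset with $27$ elements whose order complex is three-dimensional, contractible, Cohen--Macaulay over every field, and not partitionable. In particular, Garsia's conjecture is false.
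\end{theorem}

\begin{theorem}(Theorem~\ref{lattice})
For every $d\ge3$ there is a homotopy Cohen--Macaulay lattice whose proper part has a $d$-dimensional, non-partitionable order complex.
\end{theorem}

These complexes are flag as well as balanced. It follows that Stanley's depth conjecture \cite{Stanley82}, refuted in general in \cite{DGKM}, fails already for quotients by quadratic squarefree monomial ideals (Corollary~\ref{depth}).

Garsia's conjecture is sometimes quoted in a narrower form, for barycentric subdivisions of simplicial complexes; see \cite{JV}. Our posets are not face posets, and we do not settle that special case.

The paper is arranged as follows. Section~\ref{sec:background} fixes notation and collects the topological tools. Section~\ref{sec:obstruction} introduces the Scrope complex of a chain and derives the obstruction. Section~\ref{sec:small} presents the small counterexample. Section~\ref{sec:lattice} constructs the lattices and does not depend on Section~\ref{sec:small}. Section~\ref{sec:open} lists some remaining problems.

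\section{Background and notation}\label{sec:background}

All complexes and posets are finite. The following conventions are used throughout.
\medskip
\begin{center}
\begin{tabular}{ll}
\textbf{Object} & \textbf{Symbols}\\ \hline
Posets & $P$, $Q$, $M$, $N$\\
Order ideals and filters & $I$, $K$, $\Gamma$, $\Lambda$, $\Pi$, $\Phi$\\
Elements of rank $1$, $2$, $3$, $4$ & $a$, $b$, $c$, $d$, with decorations\\
Vertices and edges of a graph & $u,v$ and $e$
\end{tabular}
\end{center}
\medskip
The symbol $\blacktriangleleft$ closes an example.

\subsection{Simplicial complexes}
Let $\Delta$ be pure. A \textbf{ridge} is a face obtained from a facet by deleting one vertex. Given a partitioning \eqref{partition}, we say that $F$ \textbf{owns} the faces in $[R(F),F]$. Each face has exactly one owner. We write $\tilde\chi$ for the reduced Euler characteristic.

\begin{lemma}\label{links}
Suppose that $\Delta$ is partitioned as in \eqref{partition}, and let $\tau\in\Delta$. Then $\link_\Delta(\tau)$ is partitionable, and the number of facets $F\supseteq\tau$ with $R(F)\cup\tau=F$ is $|\tilde\chi(\link_\Delta(\tau))|$.
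\end{lemma}

\begin{proof}
The intervals $[R(F)\sm\tau,\,F\sm\tau]$, for facets $F\supseteq\tau$, partition the link. An interval with more than one element contributes $0$ to $\tilde\chi$. The one-element intervals all contribute the same sign, since $\Delta$ is pure.
\end{proof}

\subsection{Posets}
The order complex $\Delta(P)$ consists of the chains of $P$. Topological terms and the word ``partitionable'', when applied to $P$, refer to $\Delta(P)$. We say that $P$ has \textbf{height $n$} if every maximal chain has exactly $n$ elements. Its elements then have ranks $1,\dots,n$, and those of rank $1$ are \textbf{atoms}. Let $\hat P$ be $P$ with new extreme elements $\zero$ and $\one$. The notation $(x,y)$ means an open interval of $\hat P$. An interval of height two is a bipartite graph, and we write a path in it as $x-y-z$.

A poset of height $n$ is \textbf{homotopy Cohen--Macaulay} if every open interval of height $h\ge1$ is $(h-2)$-connected. Then $\Delta(P)$ is Cohen--Macaulay over $\mathbb Z$ and over every field \cite[\S11]{Bjorner}. For $n=4$ the definition says:
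\begin{enumerate}
\item[(C1)] every open interval of height two is connected;
\item[(C2)] every open interval of height three is simply connected;
\item[(C3)] $P$ is $2$-connected.
\end{enumerate}

We use three standard facts; see \cite[\S10]{Bjorner}.
\begin{enumerate}
\item[(H1)] If $f:P\to P$ is order-preserving and $f(x)\ge x$ for all $x$, or $f(x)\le x$ for all $x$, then $f:P\to f(P)$ is a homotopy equivalence.
\item[(H2)] If $P_{<x}$ or $P_{>x}$ is contractible, then deleting $x$ does not change the homotopy type of $P$.
\item[(H3)] Let $P=A\cup B$, where $A$ and $B$ are order ideals. If $A$ and $B$ are simply connected and $A\cap B$ is connected, then $P$ is simply connected. If $A\cap B\inj A$ is a homotopy equivalence, then so is $B\inj P$.
\end{enumerate}
Here ``connected'' includes ``nonempty''.

\begin{lemma}\label{dominate}
Let $Q$ have height three, with $Q_{<c}$ connected for every maximal element $c$. If some maximal element $c_0$ lies above all nonmaximal elements, then $Q$ is simply connected. The dual statement also holds.
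\end{lemma}

\begin{proof}
Start with the cone $Q_{\le c_0}$ and add the other cones $Q_{\le c}$ one at a time. Each meets the preceding union in $Q_{<c}$, so (H3) applies.
\end{proof}

\section{Scrope complexes of maximal chains}\label{sec:obstruction}

\subsection{Definitions and basic properties}
Let $P$ have height $n$ and let $F=\{x_1<\dots<x_n\}$ be a maximal chain. Put $x_0=\zero$ and $x_{n+1}=\one$.

\begin{definition}
For $1\le s\le t\le n$, the \textbf{interval minor} of $F$ on $[s,t]$ is the open interval $(x_{s-1},x_{t+1})$. We call $[s,t]$ \textbf{null} for $F$ if this minor has reduced Euler characteristic $0$. The \textbf{Scrope complex of $F$} is
\[
\Scr(F)=\big\langle F\sm\{x_s,\dots,x_t\}:\ [s,t]\text{ is null for }F\big\rangle .
\]
It is void if there are no null intervals.
\end{definition}

Let $\tau\subseteq F$. The ranks missing from $\tau$ form maximal intervals, and the link of $\tau$ in $\Delta(P)$ is the join of the corresponding minors. Up to sign, $\tilde\chi$ is multiplicative under joins. So $\Scr(F)$ is also generated by the faces of $F$ whose links have $\tilde\chi=0$.

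\begin{proposition}\label{scrope}
In any partitioning of $\Delta(P)$ we have $F\sm R(F)\notin\Scr(F)$. Equivalently, for each null interval $[s,t]$, the chain $F$ owns one of the ridges $F\sm\{x_i\}$ with $s\le i\le t$.
\end{proposition}

\begin{proof}
Let $[s,t]$ be null and let $\tau=F\sm\{x_s,\dots,x_t\}$. The link of $\tau$ is the minor on $[s,t]$, so Lemma~\ref{links} gives $R(F)\cup\tau\ne F$. Hence $x_i\notin R(F)$ for some $i\in[s,t]$, and $F$ owns $F\sm\{x_i\}$.
\end{proof}

\subsection{An obstruction from graphs}
Let $G=(V,E)$ be a connected graph with no loops and at least one edge; parallel edges are allowed. Its face poset $\mathcal P(G)$ is $V\cup E$, with $v<e$ when $v$ is an endpoint of $e$. Define
\[
N(G)=\mathcal P(G)\times\{1<2<3\}.
\]
Write $a_v,b_v,c_v$ for $(v,1),(v,2),(v,3)$, and $b_e,c_e,d_e$ for $(e,1),(e,2),(e,3)$. This poset has height four. Its cover relations are
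\[
a_v<b_v<c_v,\qquad b_e<c_e<d_e,\qquad\text{and}\qquad a_v<b_e,\quad b_v<c_e,\quad c_v<d_e\quad(v\in e).
\]
We call the intervals
\begin{equation}\label{critical}
(b_v,\one),\qquad (a_v,d_e),\qquad (\zero,c_e)\qquad\qquad(v\in e)
\end{equation}
\textbf{critical}. We use the same word for the intervals with these endpoints in any larger poset.

\begin{theorem}\label{obstruction}
Let $P$ be a poset of height four containing $N(G)$ as a subposet. If all critical intervals of $P$ are trees and $|E|>|V|$, then $P$ is not partitionable.
\end{theorem}

\begin{proof}
Each incident pair $v\in e$ gives three maximal chains. A tree has $\tilde\chi=0$, so each chain has the null interval shown below. The last column lists the two corresponding ridges.
\[
\begin{array}{cccc}
\text{chain}&\text{null interval}&\text{minor}&\text{ridges}\\ \hline
a_vb_vc_vd_e&[3,4]&(b_v,\one)&a_vb_vc_v,\quad a_vb_vd_e\\
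a_vb_vc_ed_e&[2,3]&(a_v,d_e)&a_vb_vd_e,\quad a_vc_ed_e\\
a_vb_ec_ed_e&[1,2]&(\zero,c_e)&a_vc_ed_e,\quad b_ec_ed_e
\end{array}
\]
There are $2|E|$ incident pairs, so the table lists $6|E|$ distinct chains. It lists $|V|$ ridges $a_vb_vc_v$ and $|E|$ ridges $b_ec_ed_e$. It also lists $2|E|$ ridges of each of the other two types.

In a partitioning, each listed chain owns a listed ridge by Proposition~\ref{scrope}, and no ridge has two owners. Thus $6|E|\le|V|+5|E|$, contrary to hypothesis.
\end{proof}

\begin{example}\label{ex:N}
In $N(G)$ itself, the intervals of height two are as follows, where $e=uv$:
\begin{gather*}
(\zero,c_v):\ a_v-b_v,\qquad (\zero,c_e):\ b_u-a_u-b_e-a_v-b_v,\\
(a_v,d_e):\ c_v-b_v-c_e-b_e,\qquad (b_e,\one):\ c_e-d_e,
\end{gather*}
and $(b_v,\one)$, which is the union of the paths $c_v-d_e-c_e$ for $e\ni v$. All are trees, so (C1) holds.

In $(\zero,d_e)$ every nonmaximal element is below $c_e$. In $(a_v,\one)$ every nonminimal element is above $b_v$. So (C2) holds by Lemma~\ref{dominate}.

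The projection $N(G)\to\mathcal P(G)$ is a homotopy equivalence by (H1). Thus only (C3) fails when $G$ has cycles.\exend
\end{example}

\section{A counterexample with 27 elements}\label{sec:small}

Let $G$ have two vertices $u,v$ and three parallel edges. We enlarge $N(G)$ by adding $a'_w,b'_w$ for each vertex $w$, adding $c'_e,d'_e$ for each edge $e$, and adding two more elements $b_*,c_*$.

\begin{definition}
Let $P_{27}$ be the poset with the following cover relations, where $w$ is any vertex and $e$ is any edge.
\[
\begin{array}{l|l@{\qquad\qquad}l|l}
x&\text{elements covering }x&x&\text{elements covering }x\\ \hline
a_w&b_w,\ \text{all }b_e & b_*&c_*,\ \text{all }c'_e\\
a'_w&b_w,\ b'_w,\ b_* & c_w&\text{all }d_e\\
b_w&c_w,\ \text{all }c_e,\ \text{all }c'_e & c_e&d_e,\ d'_e\\
b'_w&c_w,\ \text{all }c_e,\ \text{all }c'_e,\ c_* & c'_e&d'_e\\
b_e&c_e,\ c'_e & c_*&\text{all }d'_e
\end{array}
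\]
\end{definition}

The poset has height four, with $4$, $8$, $9$ and $6$ elements in its four ranks.

\begin{theorem}\label{small}
The poset $P_{27}$ is contractible and homotopy Cohen--Macaulay, and it is not partitionable.
\end{theorem}

\begin{proof}
First, we list the intervals of height two, up to the symmetry exchanging $u$ and $v$.
\[
\begin{array}{l|l}
(\zero,c_v)& a_v-b_v-a'_v-b'_v\\
(\zero,c_e)& b'_u-a'_u-b_u-a_u-b_e-a_v-b_v-a'_v-b'_v\\
(\zero,c'_e)& \text{the preceding path, with $b_*$ joined to $a'_u$ and $a'_v$}\\
(\zero,c_*)& b'_u-a'_u-b_*-a'_v-b'_v\\ \hline
(b_e,\one)& d_e-c_e-d'_e-c'_e\\
(b_v,\one)& \text{the three paths }c_v-d_e-c_e-d'_e-c'_e\text{, sharing only }c_v\\
(b'_v,\one)& \text{the preceding tree, with $c_*$ joined to every $d'_e$}\\
(b_*,\one)& \text{the three paths }c_*-d'_e-c'_e\text{, sharing only }c_*\\ \hline
(a_v,d_e)& c_v-b_v-c_e-b_e\\
(a_v,d'_e)& \text{the cycle }b_v-c_e-b_e-c'_e-b_v\\
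(a'_v,d_e)& \text{the cycle }b_v-c_e-b'_v-c_v-b_v\\
(a'_v,d'_e)& \text{the cycle }b_v-c_e-b'_v-c_*-b_*-c'_e-b_v\text{, with the chord }b'_v-c'_e
\end{array}
\]
All are connected, which proves (C1). The critical intervals $(\zero,c_e)$, $(b_v,\one)$ and $(a_v,d_e)$ are trees. Since $|E|=3>2=|V|$, Theorem~\ref{obstruction} shows that $P_{27}$ is not partitionable.

Second, we check (C2). The nonmaximal elements of $(\zero,d_e)$ all lie below $c_e$, and those of $(\zero,d'_e)$ all lie below $c'_e$. The nonminimal elements of $(a_v,\one)$ all lie above $b_v$, and those of $(a'_v,\one)$ all lie above $b'_v$. By (C1) and Lemma~\ref{dominate}, these intervals are simply connected.

Finally, we delete elements in the following order, applying (H2) each time.
\begin{enumerate}
\item Delete each $b_e$; the elements above it form a path. Delete each $c_w$; the elements below it form a path.
\item Delete each $a_w$; the remaining elements above it have minimum $b_w$. Delete each $d_e$; the remaining elements below it have maximum $c_e$.
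\item Delete each $b_w$ and $b'_w$; only $a'_w$ remains below them. Delete each $c_e$ and $c'_e$; only $d'_e$ remains above them.
\end{enumerate}
What is left consists of $b_*$, $c_*$, the $a'_w$ and the $d'_e$. It is a cone with apex $b_*$. Hence $P_{27}$ is contractible, and (C3) holds.
\end{proof}

\begin{remark}
Counting chains from the cover relations gives
\[
f(\Delta(P_{27}))=(1,27,159,241,108),\qquad h(\Delta(P_{27}))=(1,23,84,0,0).
\]
The contradiction in Theorem~\ref{obstruction} involves only $18$ of the $108$ facets, which must own $18$ distinct ridges from a list of $17$.
\end{remark}

Herzog, Soleyman Jahan and Yassemi \cite{HSY} proved that a Cohen--Macaulay complex $\Delta$ is partitionable if and only if its Stanley--Reisner ring satisfies $\sdepth\Bbbk[\Delta]\ge\depth\Bbbk[\Delta]$, where $\sdepth$ is Stanley depth. The Stanley--Reisner ideal of $\Delta(P)$ is the edge ideal of the incomparability graph of $P$. This gives the following.

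\begin{corollary}\label{depth}
Over every field $\Bbbk$, there is an edge ideal $J\subset S=\Bbbk[x_1,\dots,x_{27}]$ such that $S/J$ is Cohen--Macaulay and $\sdepth S/J<\depth S/J=4$.
\end{corollary}

\section{Lattices}\label{sec:lattice}

The poset $\hat P_{27}$ is not a lattice. Even if $G$ were simple, the atoms $a'_u$ and $a'_v$ would have the two minimal upper bounds $b_*$ and $c_e$. We therefore fill the cycles of $G$ more gradually.

Call a poset $P$ \textbf{admissible} if it has height four, satisfies (C1) and (C2), and $\hat P$ is a lattice. To check the last condition, it is enough to exhibit the meet of any two elements.

If $G$ is simple, then $N(G)$ is admissible. Conditions (C1) and (C2) were checked in Example~\ref{ex:N}. The meet of $(x,i)$ and $(y,j)$ is $(x\wedge y,\min(i,j))$ when $x$ and $y$ have a common lower bound in $\mathcal P(G)$, and is $\zero$ otherwise.

\subsection{Caps and fans}
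Suppose that $\hat P$ is a lattice and $\Gamma\subseteq P$ is a connected order ideal of height two. To \textbf{cone off} $\Gamma$, adjoin an element $x^+$ of rank $\rk x+1$ for each $x\in\Gamma\cup\{\zero\}$, with relations
\[
y<x^+\iff y\le x\quad(y\in P),\qquad\qquad x^+\le y^+\iff x\le y.
\]
The atom $\zero^+$ is the \textbf{apex}. Let $K(\Gamma)$ consist of $\Gamma$ and the new elements.

\begin{lemma}\label{cone}
The poset obtained by coning off $\Gamma$ has the following properties.
\begin{enumerate}
\item It becomes a lattice on adding $\zero$ and $\one$.
\item $K(\Gamma)$ is a contractible order ideal.
\item For $b\in\Gamma$ of rank two, $(\zero,b^+)$ is connected.
\item The elements above the apex form a copy of $\Gamma$.
\item The new elements above an atom $a\in\Gamma$ form a nonempty union of edges $a^+-b^+$, where $a<b\in\Gamma$. Each such $b^+$ covers $b$.
\end{enumerate}
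\end{lemma}

\begin{proof}
Meets in $P$ are unchanged. The other meets are $x^+\wedge y^+=(x\wedge y)^+$ and $x^+\wedge z=x\wedge z$ for $z\in P$. This proves (1). For (2), apply (H1) to the map that sends $x\in\Gamma$ to $x^+$ and fixes the new elements; its image has minimum $\zero^+$. For (3), the interval is the union of the paths $\zero^+-a^+-a-b$ over the atoms $a<b$. Parts (4) and (5) follow from the definition.
\end{proof}

\begin{definition}
Let $P$ be admissible.
\begin{enumerate}
\item A \textbf{cap} on an element $c$ of rank three is a new maximal element covering only $c$.
\item Let $d$ be maximal and let $\Gamma\subseteq P_{<d}$ be a connected order ideal of height two. The \textbf{fan over $\Gamma$ under $d$} is obtained by coning off $\Gamma$ and placing all new elements below $d$.
\end{enumerate}
Dual caps and dual fans are defined by reversing the order. The new elements of a dual fan are written $x^-$.
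\end{definition}

\begin{lemma}\label{moves}
Let $P'$ arise from an admissible poset $P$ by adding a cap on $c$, or a fan under $d$. Let $\pi:P'\to P$ fix $P$ and send the new elements to $c$ or to $d$, respectively. Then:
\begin{enumerate}
\item $P'$ is admissible, and $\pi$ is an order-preserving homotopy equivalence.
\item Each interval $(b,\one)$ of height two in $P$ is unchanged or gains one leaf. All other intervals of height two are unchanged, except for intervals $(a,d)$ in the case of a fan under $d$.
\end{enumerate}
The dual statements hold for dual caps and dual fans.
\end{lemma}

\begin{proof}
In both cases $P'$ has height four and $\pi$ is order-preserving. We have $\pi(x)\le x$ for all $x$ in the case of a cap, and $\pi(x)\ge x$ for all $x$ in the case of a fan. By (H1), $\pi$ is a homotopy equivalence. The same argument shows that $(x,\one)$ keeps its homotopy type for each $x\in P$ of rank one or two.

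The only elements of $\hat P$ above a new element are $\one$ and, for a fan, $d$. If $b$ has rank two, the only possible new element of $(b,\one)$ is the cap, attached to $c$, or $b^+$, attached to $d$. This proves (2).

Suppose that the new element is a cap $d'$. Then $d'\wedge y=c\wedge y$ for $y\in P$, and the other meets are unchanged. Every new interval $(x,d')$ of height at least two is a cone with apex $c$. Thus $P'$ is admissible.

Now consider a fan. The meets are those of Lemma~\ref{cone}, except that $x^+\wedge d=x^+$. It remains to examine the intervals that have a new endpoint or end at $d$.
\begin{itemize}
\item An interval $(x^+,\one)$ is a cone with apex $d$.
\item The intervals $(\zero,b^+)$ and $(\zero^+,d)$ are connected, by Lemma~\ref{cone}(3) and (4).
\item An interval $(a,d)$ with $a\in P$ remains connected, by Lemma~\ref{cone}(5).
\item The interval $(\zero,d)$ is the union of the old interval and $K(\Gamma)$, which meet in $\Gamma$. It is simply connected by (H3).
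\end{itemize}
All other intervals of this kind have height at most one.
\end{proof}

\subsection{Filling the cycles}
Caps and fans preserve homotopy type. The next two lemmas provide the step that changes it.

\begin{lemma}\label{prism}
Let $Q$ be a contractible poset of height three that satisfies (C1), and suppose that $\hat Q$ is a lattice. Then $M=Q\times\{1<2\}$ is admissible and contractible.
\end{lemma}

\begin{proof}
The poset $M$ has height four and is homotopy equivalent to $Q$. Meets are computed as for $N(G)$. Let $x,y\in Q$.

The intervals $((x,i),(y,i))$, $(\zero,(y,1))$ and $((x,2),\one)$ are isomorphic to intervals of $\hat Q$ of height at most two. The interval $(\zero,(y,2))$ is contractible, since $(z,i)\mapsto(z,1)$ retracts it onto a poset with maximum $(y,1)$. Dually, $((x,1),\one)$ is contractible.

The interval $((x,1),(y,2))$ has height at most two. When its height is two, it is the union of the paths $(y,1)-(b,1)-(b,2)-(x,2)$ for $x<b<y$, so it is connected.
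\end{proof}

\begin{lemma}\label{fill}
Let $P$ be admissible and let $\Lambda\subseteq I$ be order ideals of $P$. Suppose that:
\begin{enumerate}
\item $\Lambda$ is connected and has height two;
\item $I$ has height three, and $I_{>a}$ is connected for every atom $a\in I$;
\item the inclusions $\Lambda\inj I$ and $\Lambda\inj P$ are homotopy equivalences.
\end{enumerate}
Then $P$ is an order ideal of a contractible admissible poset $P'$. The only intervals of $\hat P$ that change in $\hat P'$ are the intervals $(x,\one)$ with $x\in I\cup\{\zero\}$.
\end{lemma}

\begin{proof}
Since $I$ is an ideal, $\hat I$ is a lattice. Let $Q$ be obtained from $I$ by coning off $\Lambda$. It has height three, and $\hat Q$ is a lattice. It satisfies (C1) by hypothesis (2), Lemma~\ref{cone}, and (C1) for $P$. It is contractible by (H3), because $Q=I\cup K(\Lambda)$ and $I\cap K(\Lambda)=\Lambda$. By Lemma~\ref{prism}, $M=Q\times\{1<2\}$ is admissible and contractible.

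Identify $I$ with the ideal $I\times\{1\}$ of $M$, and let $P'=P\cup M$, glued along $I$. Both $P$ and $M$ are ideals of $P'$, and $P'$ has height four. Hypothesis (3) implies that $I\inj P$ is a homotopy equivalence. So $P'$ is contractible by (H3).

Every interval of $\hat P'$ is an interval of $\hat P$ or of $\hat M$, except for $(x,\one)$ with $x\in I\cup\{\zero\}$. For $x\in I$ we have
\[
P'_{>x}=P_{>x}\cup M_{>x},\qquad P_{>x}\cap M_{>x}=I_{>x}.
\]
If $x$ has rank two, this is a union of two connected graphs with nonempty intersection. If $x$ is an atom, it is simply connected by hypothesis (2) and (H3). Thus (C1) and (C2) hold.

Meets within $P$ and within $M$ are unchanged. Let $z\in P$ and $y=(q,i)\in M$. Put $q_0=q$ if $q\in I$, and $q_0=x$ if $q=x^+$. The elements of $P\cup\{\zero\}$ lying weakly below $y$ are exactly those lying weakly below $q_0$. Hence $y\wedge z=q_0\wedge z$, and $\hat P'$ is a lattice.
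\end{proof}

We cannot apply Lemma~\ref{fill} directly to $N(G)$, since it would create cycles in the critical intervals $(b_v,\one)$. Caps and fans let us first move the cycles of $G$ into an ideal containing no $b_v$.

\subsection{The construction}

\begin{theorem}\label{lattice}
For every $n\ge4$ there is a contractible, homotopy Cohen--Macaulay poset $L$ of height $n$ such that $\hat L$ is a lattice and $L$ is not partitionable.
\end{theorem}

\begin{proof}
We first treat $n=4$. Let $G$ be a connected simple graph with $|E|>|V|$, such as $K_4$ with one edge removed. Starting from $N(G)$, perform the following steps.

\emph{Step 1.} Add a cap $d'_e$ on each $c_e$, and a dual cap $a'_v$ under each $b_v$. Now $\Phi_v=(b_v,\one)$ is the union of the paths $c_v-d_e-c_e-d'_e$ for $e\ni v$.

\emph{Step 2.} For each $v$, add the dual fan over the filter $\Phi_v$ above the atom $a'_v$. These operations do not alter any of the filters $\Phi_w$. In the dual fan at $v$, put
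\[
g_v=c_v^-,\qquad g_{ve}=c_e^-,\qquad h_{ve}=d_e^-\qquad(e\ni v).
\]
The elements $g_v$ and $g_{ve}$ cover only $a'_v$, and $h_{ve}$ covers exactly $g_v$ and $g_{ve}$. Hence
\[
K_v=\{a'_v,g_v\}\cup\{g_{ve},h_{ve}:\ e\ni v\}
\]
is an order ideal with minimum $a'_v$. Note also that $g_{ve}<c_e$.

\emph{Step 3.} For each edge $e=uv$, add the fan over $(\zero,c_e)$ under $d'_e$. Let $p_e$ be its apex, and let $s_{ue}=(a'_u)^+$ and $s_{ve}=(a'_v)^+$. The path
\[
\Pi_e:\quad g_{ue}-a'_u-s_{ue}-p_e-s_{ve}-a'_v-g_{ve}
\]
is then an order ideal of height two lying below $d'_e$.

\emph{Step 4.} For each $e$, add the fan over $\Pi_e$ under $d'_e$, and put $K_e=K(\Pi_e)$.

Let $P$ be the resulting poset. It is admissible by Lemma~\ref{moves}. No fan was placed under any $d_e$, and no dual fan was placed above any $a_v$. So, by Lemma~\ref{moves}(2), the critical intervals have only gained leaves and are still trees.

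Define the order ideals
\[
I=\bigcup_{v\in V}K_v\ \cup\ \bigcup_{e\in E}K_e,\qquad\qquad \Lambda=\{a'_v,\ s_{ve},\ p_e:\ v\in e\}.
\]
We check the hypotheses of Lemma~\ref{fill}. The graph $\Lambda$ is a subdivision of $G$, so (1) holds.

For (2), every maximal element of $I$ has rank three. The atoms of $I$ are the $a'_v$, the $p_e$, and the apexes from Step~4. Above such an apex lies a copy of $\Pi_e$. With $x^+$ now referring to the fan of Step~4 at $e=uv$, the part of $I$ above $p_e$ is the path
\[
s_{ue}-s_{ue}^+-p_e^+-s_{ve}^+-s_{ve}.
\]
The part above $a'_v$ is the union, over $e\ni v$, of the paths
\[
g_v-h_{ve}-g_{ve}-g_{ve}^+-(a'_v)^+-s_{ve}^+-s_{ve},
\]
which share $g_v$. All of these graphs are connected.

For (3), the ideal $K_e$ meets the union of $\Lambda$ and the other ideals $K_v$, $K_{e'}$ in $\Pi_e$. Both $K_e$ and $\Pi_e$ are contractible, so (H3) shows that $\Lambda\cup\bigcup_vK_v\inj I$ is a homotopy equivalence. The $K_v$ are disjoint cones, each meeting $\Lambda$ in one point. Thus $\Lambda\inj I$ is a homotopy equivalence.

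Next, compose the maps $\pi$ of Lemma~\ref{moves} with the projection $N(G)\to\mathcal P(G)$. This gives a homotopy equivalence $\rho:P\to\mathcal P(G)$ with
\[
\rho(a'_v)=v,\qquad\qquad \rho(s_{ve})=\rho(p_e)=e.
\]
Its restriction to $\Lambda$ only contracts the disjoint paths $s_{ue}-p_e-s_{ve}$, so it is a homotopy equivalence. Therefore so is $\Lambda\inj P$.

Let $L$ be the poset given by Lemma~\ref{fill}. It is admissible and contractible, hence homotopy Cohen--Macaulay. Since no $b_v$ belongs to $I$, its critical intervals are those of $P$. By Theorem~\ref{obstruction}, $L$ is not partitionable.

For larger $n$, adjoin a new maximum element $z$ to $L$, and repeat as needed. Each interval $(x,z)$ is isomorphic to an old interval $(x,\one)$, and each nonempty interval $(x,\one)$ becomes a cone. So the new poset is contractible and homotopy Cohen--Macaulay, and adding $\zero$ and $\one$ still gives a lattice. The link of $z$ is $\Delta(L)$, so the new poset is not partitionable, by Lemma~\ref{links}.
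\end{proof}

\begin{remark}
Some authors form the order complex of a bounded poset without removing $\zero$ and $\one$. This makes no difference here. The complex $\Delta(P)$ is a link in $\Delta(\hat P)$, so $\hat P_{27}$ and $\hat L$ are not partitionable either.
\end{remark}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Is the barycentric subdivision of every Cohen--Macaulay simplicial complex partitionable? In a face poset, every interval not ending at $\one$ is Boolean. So each null interval contains the top rank, and $\Scr(F)$ is a simplex or void. The argument of Theorem~\ref{obstruction}, which passes through all the ranks, is then unavailable.

\item Does Garsia's conjecture hold for Gorenstein* posets, or for doubly Cohen--Macaulay posets? These have no null intervals. Lemma~\ref{links} still counts the chains $F$ for which $R(F)$ contains a given interval of ranks, so a quantitative form of Proposition~\ref{scrope} might apply.

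\item What is the least number of elements in a non-partitionable Cohen--Macaulay poset, or in such a lattice? We have no reason to think that $27$ is optimal.
\end{enumerate}

\end{document}
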